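\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\BP{\mathbb P}
\def\s{\sigma}
\def\t{\tau}
\def\ot{\otimes}
\def\ww{\wedge}
\def\La#1{\Lambda^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Equations of unbounded degree]{Secant varieties of rational homogeneous varieties need equations of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kostant's theorem on the quadratic generation of the ideal of $G/P$ has no uniform analogue for higher secant varieties. In characteristic zero, for each $r\geq 6$, the ideals of the $r$-th secant varieties of orthogonal Grassmannians have minimal generators of arbitrarily large degree. Equations of bounded degree do not even define these varieties as schemes. We prove the same for third secant varieties of tangential varieties and for third iterated tangential varieties. For larger $r$, we prove it for each Veronese re-embedding and for many orthogonal flag varieties.
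\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. Let $V$ be an irreducible module for a semisimple group $G$, and let $X=G/P\subset \BP V$ be the closed orbit. By a theorem of Kostant (see \cite{Li}), the ideal of $X$ is generated by quadrics, whatever $G$ and $V$ are.

We study the corresponding problem for the {\it $r$-th secant variety} $\s_r(X)$, the closure of the union of the linear spans of $r$ points of $X$. {\it Is the ideal of $\s_r(X)$ generated in degrees bounded in terms of $r$ alone?} Such bounds are known, at least set-theoretically, for several of the classical families (see \S\ref{earlier}). We show that the answer is no for every $r\geq 6$.

In section \ref{cellsect} we describe the big cell of an orthogonal Grassmannian, and we single out a linear subspace of $V$ on which the whole argument takes place. In section \ref{algsect} we parametrize joins and tangential varieties by means of finite algebras. This yields an explicit equation of high degree (Proposition \ref{equation}) and a supply of limit points (Proposition \ref{limits}).

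In section \ref{oddsect} we make three calculations with anticommuting variables. In section \ref{proofsect} we use them to construct a finite scheme that satisfies all equations of low degree but not the explicit one, which proves Theorems \ref{mainthm} and \ref{flagthm}. Section \ref{furthersect} contains a consequence for linear sections and the cases that we leave open.

\subsection{Notation}\label{notation}
The cone over a variety $Y\subset\BP V$ is written $\hat Y$, and its homogeneous prime ideal $I(Y)$. We say that $Y$ is {\it cut out in degree $d$ at} a point $x$ if the forms of degree at most $d$ in $I(Y)$ generate the stalk at $x$ of the ideal sheaf of $Y$. If $R$ is a commutative $K$-algebra, an {\it $R$-point} of $\hat Y$ is an element of $R\ot V$ at which all of $I(Y)$ vanishes. Linear and polynomial maps keep their names after extension of scalars.

We write $OG(k,n)\subset \BP(\La k K^n)$ for the variety of $k$-planes that are isotropic for a nondegenerate quadratic form on $K^n$. We always assume $n-2k\geq 3$. Then $\La kK^n$ is the fundamental $SO_n$-module $V_{\omega_k}$, in Bourbaki's numbering, and $OG(k,n)=SO_n/P_k$ is in its minimal embedding.

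The {\it join} $J(Y,Z)$ is the variety whose cone is the closure of $\hat Y+\hat Z$. The {\it tangential variety} $\t(Y)$ is the closure of the union of the embedded tangent spaces at smooth points of $Y$. A {\it construction} is an expression formed from $X$ by these two operations. Its {\it length} is defined recursively: $X$ has length one, lengths add under $J$, and $\t$ doubles the length. Thus $\s_r(X)$, $\s_3(\t(X))$ and $\t(\t(\t(X)))$ are given by constructions of lengths $r$, $6$ and $8$.

\subsection{Generators of large degree}

\begin{theorem}\label{mainthm}
Let $r\geq 6$, $N\geq 3$ and $k>rN$, and set $p=\lfloor (r-2)/4\rfloor$. Let $X=OG(k,2k+N)$ in its minimal embedding. Let $Y=\s_r(X)$, or more generally let $Y$ be given by any construction of length $r$. Then
\begin{enumerate}
\item $Y$ is not cut out in degree $pN$ at any point of $X$.
\item $I(Y)$ has a minimal generator of some degree $d$ with
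$$pN<d\leq rN+1.$$
\end{enumerate}
\end{theorem}

For example, the ideal of $\s_6(OG(6N+1,13N+2))$ has a minimal generator of degree greater than $N$. So the degree grows at least linearly with the rank of the group, in both types $B$ and $D$.

\begin{corollary}\label{maincor}
Fix $r\geq 6$. There is no integer $d$ such that $\s_r(X)$ is defined by equations of degree at most $d$, either ideal-theoretically or scheme-theoretically, for all homogeneously embedded rational homogeneous varieties $X$. This remains true if one allows only fundamental representations of simple groups. The same holds for $\s_3(\t(X))$ and for $\t(\t(\t(X)))$.
\end{corollary}

Passing to a fixed Veronese re-embedding does not restore uniform bounds for all $r$. This is the case $l=k$ of the next theorem.

\begin{theorem}\label{flagthm}
Let $N\geq 3$, $1\leq k\leq l$ and $G=SO_{2l+N}$. Let $X\subset\BP V_\lambda$ be the closed orbit, where
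$$\lambda=c_1\omega_1+\cdots+c_{l-k}\omega_{l-k}+m\omega_l,\qquad c_i\geq 0,\quad m\geq 1.$$
Set $b_m=m\,4^m(2m)!$, and assume $r>b_m$ and $k>rN$. Then $Y=\s_r(X)$ satisfies conclusions (1) and (2) of Theorem \ref{mainthm} with $p=\lfloor (r-1)/b_m\rfloor$.
\end{theorem}

\subsection{Earlier work}\label{earlier}
Landsberg and Weyman \cite{LWtan} gave degree bounds for the ideal of $\t(X)$ when $X$ is a compact Hermitian symmetric space. Their bounds depend on the rank, and their paper is our starting point. For Segre--Veronese varieties, $I(\t(X))$ is generated in degrees at most four \cite{OR} and $I(\s_2(X))$ in degree three \cite{Ra}. Cubics do not suffice for $\s_2$ of the $D_7$ spinor variety, whose ideal is generated by quartics \cite{LWsec}. That example answered a question of \cite{LM}.

For arbitrary $r$, set-theoretic bounds depending only on $r$ were proved by Draisma and Kuttler \cite{DK} for Segre varieties, and by Draisma and Eggermont \cite{DE} for Grassmannians. The latter work also covers joins and tangential varieties. An analogue for half-spin representations is in \cite{CDEST}.

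Sam \cite{Sam} proved an ideal-theoretic bound for all Veronese varieties, and asked for one for Segre varieties and Grassmannians. The Grassmannian case is the subject of the preprint \cite{La}. Sam also proved that for each fixed $X$ there is a bound $C_X(r)$ valid for all Veronese re-embeddings of $X$. Corollary \ref{maincor} shows that the dependence on $X$ cannot be removed, even among homogeneous varieties. We know of no earlier family of homogeneous varieties for which the degrees are unbounded for fixed $r$.

\subsection{The method}
There is a symmetric $k\times k$ matrix of linear forms that has rank at most $N$ on $OG(k,2k+N)$. Its minors of size $rN+1$ therefore vanish on $\s_r$. We must show that they do not follow from equations of low degree, and we must do so without knowing those equations.

We find a point $v+\Omega\,\kappa(\Theta)$ of $\hat \s_r$ with coordinates in an exterior algebra. Here $v\in\hat X$, the vector $\kappa(\Theta)$ involves one set of anticommuting variables, and the scalar $\Omega$ involves another. The scalar is nilpotent, but $\Omega^{pN}\neq 0$. Consequently every equation of degree at most $pN$ still holds when $\Omega$ is replaced by $1$. The minors do not.

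Two ingredients come from elsewhere. Snowden \cite{Sn} showed that odd variables can distinguish equivariant ideals that have the same radical, and this suggested their use here. The limit in Proposition \ref{limits}(1) is a form of the degeneration of a Gorenstein algebra to the Coppersmith--Winograd algebra; see \cite{CW} and \cite[Proposition 4.1]{HJNY}. We give direct proofs of everything we need.

\section{The big cell}\label{cellsect}

Let $F$ have basis $f_1,\dots,f_k$, and let $a_1,\dots,a_k$ be the dual basis of $F^*$. Let $E$ have a symmetric bilinear form $(\ ,\ )$ with orthonormal basis $e_1,\dots,e_N$. Extend the form to
$$W=F\oplus E\oplus F^*$$
by making $F$ and $F^*$ isotropic and orthogonal to $E$, with $(f,a)=a(f)$. Put $v=f_1\ww\cdots\ww f_k$, and let $\iota_av\in \La{k-1}F$ be the contraction of $v$ with $a\in F^*$. We identify $F^*\ot E$ with $\Hom(F,E)$, and $S^jF^*$ with the forms of degree $j$ on $F$.

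For $u\in \Hom(F,E)$ and $w\in\La 2F^*$, define $B:F\to F^*$ by
$$B(f)(f')=w(f,f')-\tfrac12(uf,uf'),$$
and put
$$x(u,w)=\bigwedge_{i=1}^k(f_i+uf_i+Bf_i)\in\La kW.$$
These vectors represent the isotropic $k$-planes complementary to $E\oplus F^*$. They parametrize a dense open subset of $OG(k,2k+N)$.

We treat all Veronese re-embeddings together; Theorem \ref{mainthm} needs only $m=1$. Fix $m\geq 1$ and put $h=2m$. Until the proof of Theorem \ref{flagthm}, let $V=V_{m\omega_k}\subset S^m(\La kW)$ be the span of the vectors
$$\psi(u,w)=x(u,w)^m,$$
and let $X\subset\BP V$ be the closed orbit. Separating homogeneous components in $u$, we write
\begin{equation}\label{taylor}
\psi(u,0)=v^m+\sum_{j\geq 1}\mu_j(u^j),
\end{equation}
where each $\mu_j:S^j(F^*\ot E)\to V$ is linear.

Define a linear form $\tr:S^hE\to K$ and a bilinear map $\boxtimes:S^hF^*\times S^hE\to S^h(F^*\ot E)$ by polarizing the formulas
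$$\tr(e^h)=(e,e)^m,\qquad a^h\boxtimes e^h=(a\ot e)^h.$$

\begin{lemma}\label{celllem}
There are linear maps $\kappa:S^hF^*\to V$ and $\pi:V\to S^hF^*$ such that
\begin{enumerate}
\item $\pi(v^m)=0$ and $\pi\circ\kappa$ is the identity.
\item $\pi(\psi(u,w))$ is the form $f\mapsto (uf,uf)^m$.
\item $\mu_h(\Xi\boxtimes H)=\tr(H)\,\kappa(\Xi)$ for all $\Xi\in S^hF^*$ and $H\in S^hE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The decomposition of $W$ induces one of $\La kW$. The summand $F^*\ww\La{k-1}F$ is identified with $F^*\ot F^*$ by $a'\ot a\mapsto a'\ww\iota_av$. Define $\gamma:\La kW\to S^2F^*$ to be zero on the other summands, and on this one by
$$\gamma(a'\ww\iota_av)=-2aa'.$$
The component of $x(u,w)$ in this summand is $\sum_iBf_i\ww\iota_{a_i}v$. Hence
$$\gamma(x(u,w))(f)=-2B(f)(f)=(uf,uf).$$
Let $\pi$ be the restriction to $V$ of the linear map $S^m(\La kW)\to S^hF^*$ sending $z^m$ to $\gamma(z)^m$. Then (2) holds and $\pi(v^m)=0$.

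Define $\kappa$ by polarizing
\begin{equation}\label{kappa}
\kappa(a^h)=\left(-\tfrac12\,a\ww\iota_av\right)^m.
\end{equation}
If $u=a\ot e$ and $w=0$, then $uf+Bf=a(f)\left(e-\tfrac12(e,e)a\right)$, so
$$x(a\ot e,0)=v+e\ww\iota_av-\tfrac12(e,e)\,a\ww\iota_av.$$
The part of degree $h$ in $e$ of the $m$-th power of this vector is
$$\mu_h((a\ot e)^h)=(e,e)^m\kappa(a^h).$$
Taking $(e,e)=1$ shows that $\kappa$ has values in $V$. The same formula proves (3), because $h$-th powers span $S^hF^*$ and $S^hE$. Finally $\pi(\kappa(a^h))=(a^2)^m=a^h$.
\end{proof}

Part (3) is the feature of orthogonal Grassmannians that we exploit: the tensor $H$ disappears from $V$, apart from its trace.

\section{Joins, tangential varieties and finite algebras}\label{algsect}

Put $U=\Hom(F,E)\oplus\La 2F^*$, so that $\psi:U\to V$ is a polynomial map. Let $A$ be a nonzero commutative $K$-algebra of finite dimension. Extending scalars gives $\psi:A\ot U\to A\ot V$, and we define a polynomial map
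$$\Psi_A:A^*\times(A\ot U)\to V,\qquad \Psi_A(\varphi,z)=(\varphi\ot 1)(\psi(z)).$$
The closure of its image is the cone over an irreducible variety $Y_A\subset\BP V$. Recall that $A$ is {\it Gorenstein} if some $\varphi\in A^*$ is {\it nondegenerate}, meaning that the bilinear form $(\alpha,\beta)\mapsto\varphi(\alpha\beta)$ is nondegenerate.

\begin{lemma}\label{alglem}
We have $Y_K=X$, $Y_{A\times A'}=J(Y_A,Y_{A'})$ and $Y_{A[\epsilon]/(\epsilon^2)}=\t(Y_A)$. Consequently a construction of length $r$ gives a variety $Y_A$ with $A$ Gorenstein of dimension $r$. In particular $\s_r(X)=Y_{K^r}$.
\end{lemma}

\begin{proof}
The first two equalities follow from the definitions. For the third, write a linear form on $A[\epsilon]/(\epsilon^2)$ as $\varphi(\alpha+\epsilon\beta)=\varphi_1(\alpha)+\varphi_0(\beta)$. Then
$$\Psi_{A[\epsilon]/(\epsilon^2)}(\varphi,z_0+\epsilon z_1)=(d\Psi_A)_{(\varphi_0,z_0)}(\varphi_1,z_1).$$
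By generic smoothness, for general $(\varphi_0,z_0)$ the image of this differential is the tangent space to $\hat Y_A$ at the general point $\Psi_A(\varphi_0,z_0)$. Taking closures gives the third equality.

The sum of nondegenerate forms on $A$ and $A'$ is nondegenerate on $A\times A'$. If $\varphi_0$ is nondegenerate on $A$, then $\alpha+\epsilon\beta\mapsto\varphi_0(\beta)$ is nondegenerate on $A[\epsilon]/(\epsilon^2)$. The statement about constructions follows by induction.
\end{proof}

For $q\leq k$ and $\Xi\in S^hF^*$, put
$$D_q(\Xi)=\det\big((\partial_{f_b}\Xi)(f_c)\big)_{1\leq b,c\leq q},$$
where $\partial_f$ is the derivative in the direction $f$. This is a homogeneous polynomial of degree $q$ in $\Xi$. When $m=1$ it is, up to a constant, a principal minor of the quadratic form $\Xi$.

\begin{proposition}\label{equation}
If $\dim A=r$ and $k>rN$, then $D_{rN+1}\circ\pi\in I(Y_A)$.
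\end{proposition}

\begin{proof}
Let $\Xi=\pi(\Psi_A(\varphi,(u,w)))$, and view $u$ as a $K$-linear map $F\to A\ot E$. Lemma \ref{celllem}(2) is a polynomial identity, so it holds over $A$. It gives $\Xi(f)=\varphi((uf,uf)^m)$. Thus $\partial_f\Xi=0$ for every $f\in\ker u$. Since $\dim(A\ot E)=rN$, the kernel contains a nonzero combination of $f_1,\dots,f_{rN+1}$. So the rows of the matrix defining $D_{rN+1}(\Xi)$ are dependent.
\end{proof}

\begin{proposition}\label{limits}
Let $R$ be a commutative $K$-algebra, let $u_1,\dots,u_\rho\in R\ot F^*\ot E$, and put $\Phi=u_1^h+\cdots+u_\rho^h$. Assume that either
\begin{enumerate}
\item $m=1$ and $A$ is Gorenstein of dimension $r\geq \rho+2$, or
\item $m$ is arbitrary and $A=K^r$ with $r\geq h\rho+1$.
\end{enumerate}
Then $v^m+\mu_h(\Phi)$ is an $R$-point of $\hat Y_A$.
\end{proposition}

\begin{proof}
For $Q\in I(Y_A)$, the polynomial $Q\circ\Psi_A$ is zero. Hence every value of $\Psi_A$ over $R[t,t^{-1}]$ is a zero of $Q$. Suppose such a value $y(t)$ lies in $R[t]\ot V$. Since $R[t]\to R[t,t^{-1}]$ is injective, $Q(y(t))=0$ in $R[t]$, and so $Q(y(0))=0$. It is therefore enough to find such a value with $y(0)=v^m+\mu_h(\Phi)$.

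(1) Let $\varphi_0\in A^*$ be nondegenerate. Its kernel is a hyperplane containing no nonzero ideal. The maximal ideals of $A$ are finitely many hyperplanes, and they are nonzero because $r\geq 2$. So $\ker\varphi_0$ is different from each of them and is not contained in their union. It therefore contains a unit $c$. The form $\varphi(\alpha)=\varphi_0(c\alpha)$ is nondegenerate and satisfies $\varphi(1)=0$.

Choose $\alpha_0\in A$ with $\varphi(\alpha_0)=1$. The bilinear form $\varphi(\alpha\beta)$ has Gram determinant $-1$ on $1,\alpha_0$. The orthogonal complement of their span is nondegenerate of dimension $r-2$. So there are $\beta_1,\dots,\beta_\rho\in A$ with
$$\varphi(\beta_i)=0,\qquad \varphi(\beta_i\beta_j)=\delta_{ij}.$$
Put $u=\sum_i\beta_i\ot u_i$. By \eqref{taylor},
$$\psi(tu,0)=1\ot v+t\sum_i\beta_i\ot\mu_1(u_i)+t^2\sum_{i,j}\beta_i\beta_j\ot\mu_2(u_iu_j)+O(t^3).$$
Choose $\chi\in A^*$ with $\chi(1)=1$. Then
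$$y(t)=\Psi_A\big(\chi+t^{-2}\varphi,\,(tu,0)\big)=v+\mu_2(\Phi)+O(t).$$

(2) Let $\zeta$ run over the $h$-th roots of unity, and put
$$y(t)=v^m+t^{-h}\sum_{i=1}^\rho\Big(\frac1h\sum_\zeta\psi(\zeta tu_i,0)-v^m\Big).$$
Since $v^m=\psi(0,0)$, this is a combination of $h\rho+1$ values of $\psi$, and hence a value of $\Psi_{K^r}$. Averaging over $\zeta$ removes the terms of \eqref{taylor} whose degree is not divisible by $h$. So $y(t)=v^m+\mu_h(\Phi)+O(t)$.
\end{proof}

\section{Anticommuting variables}\label{oddsect}

Fix $p\geq 1$. Consider the exterior algebra on the generators
$$\theta_{ib}\quad(1\leq i\leq h,\ 1\leq b\leq k),\qquad \eta^s_{ic}\quad(1\leq s\leq p,\ 1\leq i\leq h,\ 1\leq c\leq N).$$
From now on $R$ denotes its even part, which is a commutative algebra. Let $R_\theta$ and $R_\eta$ be the even parts of the subalgebras generated by the $\theta$'s and by the $\eta$'s. Multiplication embeds $R_\theta\ot R_\eta$ in $R$. Define
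\begin{align*}
\Theta&=\sum_{b_1,\dots,b_h}\theta_{1b_1}\cdots\theta_{hb_h}\;a_{b_1}\cdots a_{b_h}\ \in R_\theta\ot S^hF^*,\\
H_s&=\sum_{c_1,\dots,c_h}\eta^s_{1c_1}\cdots\eta^s_{hc_h}\;e_{c_1}\cdots e_{c_h}\ \in R_\eta\ot S^hE,\\
u^s_{ij}&=\sum_{b,c}\theta_{ib}\,\eta^s_{jc}\;a_b\ot e_c\ \in R\ot F^*\ot E,\\
\Omega&=\tr(H_1)+\cdots+\tr(H_p)\ \in R_\eta.
\end{align*}
All the coefficients are even, since $h=2m$. So these are ordinary tensors over the commutative ring $R$.

\begin{lemma}\label{detlem}
In $R\ot S^h(F^*\ot E)$ we have
$$\det(u^s_{ij})_{1\leq i,j\leq h}=(-1)^m\,h!\;\Theta\boxtimes H_s.$$
Consequently $\Theta\boxtimes H_s$ is a sum of $2^{h-1}h!$ terms $u^h$ with $u\in R\ot F^*\ot E$.
\end{lemma}

\begin{proof}
We omit the index $s$. The determinant is
$$\sum_{b_1,\dots,b_h}\ \sum_{c_1,\dots,c_h}\ \sum_{\nu\in\mathfrak S_h}\sgn(\nu)\Big(\prod_{i=1}^h\theta_{ib_i}\eta_{\nu(i),c_{\nu(i)}}\Big)\prod_{i=1}^h(a_{b_i}\ot e_{c_{\nu(i)}}).$$
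Moving the $\theta$'s to the left contributes the sign $(-1)^{h(h-1)/2}=(-1)^m$. Putting the $\eta$'s in the order $\eta_{1c_1}\cdots\eta_{hc_h}$ contributes $\sgn(\nu)$, which cancels the sign already present. The formula now follows from
$$\sum_{\nu\in\mathfrak S_h}\prod_{i=1}^h(a_{b_i}\ot e_{c_{\nu(i)}})=h!\,(a_{b_1}\cdots a_{b_h})\boxtimes(e_{c_1}\cdots e_{c_h}).$$

For the second assertion, apply to each of the $h!$ terms of the determinant the identity
$$z_1\cdots z_h=\frac1{2^{h-1}h!}\sum_{\epsilon_2,\dots,\epsilon_h=\pm1}\epsilon_2\cdots\epsilon_h\,(z_1+\epsilon_2z_2+\cdots+\epsilon_hz_h)^h.$$
The scalars can be absorbed into the powers because $K$ is algebraically closed.
\end{proof}

\begin{lemma}\label{omegalem}
The elements $1,\Omega,\dots,\Omega^{pN}$ of $R_\eta$ are linearly independent.
\end{lemma}

\begin{proof}
They are homogeneous of different degrees, so it suffices to show that $\Omega^{pN}\neq 0$. For degree reasons $\tr(H_s)^{N+1}=0$. Hence
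$$\Omega^{pN}=\frac{(pN)!}{(N!)^p}\prod_{s=1}^p\tr(H_s)^N.$$
The factors involve disjoint sets of variables. So we fix $s$, omit it from the notation, and show that $\tr(H)^N\neq0$.

The elements $g_{ij}=\sum_c\eta_{ic}\eta_{jc}$ form a skew-symmetric $h\times h$ matrix $g$ over $R_\eta$. The number $\tr(e_{c_1}\cdots e_{c_h})$ is the average, over the perfect matchings of $\{1,\dots,h\}$, of the product of the $\delta_{c_ic_j}$ for matched pairs $\{i,j\}$. Reordering the $\eta$'s according to a matching produces the sign of that matching. Therefore
$$\tr(H)=\frac{\Pf(g)}{1\cdot3\cdots(h-1)}.$$

Let $T=(T_{ij})$ be a skew-symmetric matrix of commuting indeterminates. We have
$$\exp\Big(\sum_{i<j}T_{ij}g_{ij}\Big)=\prod_{c=1}^N\exp\Big(\sum_{i<j}T_{ij}\eta_{ic}\eta_{jc}\Big).$$
Each factor on the right has degree $m$ in $T$, with top term $\Pf(T)\,\eta_{1c}\cdots\eta_{hc}$. Apply the operator $\Pf(\partial/\partial T)^N$, which is homogeneous of order $mN$, and set $T=0$. This gives
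$$\Pf(g)^N=C\prod_{c=1}^N\eta_{1c}\cdots\eta_{hc},\qquad C=\Pf(\partial/\partial T)^N\Pf(T)^N.$$
Write $\Pf(T)^N=\sum_\alpha n_\alpha T^\alpha$ with $n_\alpha\in\mathbb Z$. Then $C=\sum_\alpha\alpha!\,n_\alpha^2$ is a positive integer.
\end{proof}

\begin{lemma}\label{minorlem}
For $1\leq q\leq k$,
$$D_q(\Theta)=h(h+1)\cdots(h+q-1)\prod_{c=1}^q\theta_{1c}\cdots\theta_{hc}\neq0.$$
\end{lemma}

\begin{proof}
Let $M_c(i,b)$ be the product $\theta_{1c}\cdots\theta_{hc}$ with its $i$-th factor replaced by $\theta_{ib}$. Then $(\partial_{f_b}\Theta)(f_c)=\sum_iM_c(i,b)$. Hence
$$D_q(\Theta)=\sum_{\nu\in\mathfrak S_q}\sgn(\nu)\sum_{i_1,\dots,i_q}\ \prod_{c=1}^qM_c(i_c,\nu(c)).$$
Put $M=\prod_{c=1}^q\theta_{1c}\cdots\theta_{hc}$. The inner product is obtained from $M$ by replacing $\theta_{i_c,c}$ with $\theta_{i_c,\nu(c)}$ for every $c$.

If $i_{\nu(c)}\neq i_c$ for some $c$, then $\theta_{i_c,\nu(c)}$ also occurs, unreplaced, in the factor indexed by $\nu(c)$. The product is then zero. Otherwise $c\mapsto i_c$ is constant on the cycles of $\nu$. In that case the replacement permutes the $q$ variables $\theta_{i_c,c}$ according to $\nu$, and the product is $\sgn(\nu)M$. Thus
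$$D_q(\Theta)=\sum_{\nu\in\mathfrak S_q}h^{\#\{\text{cycles of }\nu\}}\,M=h(h+1)\cdots(h+q-1)\,M.\qedhere$$
\end{proof}

\begin{example}
Let $m=1$. Lemma \ref{detlem} says that $-2\,\Theta\boxtimes H_s=u^s_{11}u^s_{22}-u^s_{12}u^s_{21}$, which is a sum of four squares. Together with the two extra points needed in Proposition \ref{limits}(1), this accounts for the number six in Theorem \ref{mainthm}. Lemma \ref{omegalem} is immediate in this case, because $\Omega=\sum_{s,c}\eta^s_{1c}\eta^s_{2c}$ is a symplectic form in $2pN$ variables.
\end{example}

\section{Proofs of the theorems}\label{proofsect}

We keep the notation of \S\ref{oddsect}. Note that $b_m=h\cdot2^{h-1}h!$.

\begin{proposition}\label{keyprop}
Assume that either
\begin{itemize}
\item[(a)] $m=1$ and $A$ is Gorenstein of dimension $r\geq 4p+2$, or
\item[(b)] $m$ is arbitrary and $A=K^r$ with $r\geq pb_m+1$.
\end{itemize}
Put $y=v^m+\kappa(\Theta)\in R_\theta\ot V$. Then
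\begin{enumerate}
\item $v^m+\Omega\,\kappa(\Theta)$ is an $R$-point of $\hat Y_A$.
\item Every form of degree at most $pN$ in $I(Y_A)$ vanishes at $y$.
\item If $k>rN$, some form of degree $rN+1$ in $I(Y_A)$ does not vanish at $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\Phi=\Theta\boxtimes(H_1+\cdots+H_p)$. By Lemma \ref{detlem}, it is a sum of $\rho=2^{h-1}h!\,p$ terms $u^h$. In case (a) we have $\rho=4p\leq r-2$. In case (b) we have $h\rho=pb_m\leq r-1$. So $v^m+\mu_h(\Phi)$ is an $R$-point of $\hat Y_A$ by Proposition \ref{limits}. By Lemma \ref{celllem}(3), $\mu_h(\Phi)=\Omega\,\kappa(\Theta)$.

(2) Let $Q\in I(Y_A)$ have degree $d\leq pN$. Write
$$Q(v^m+\kappa(\Xi))=\sum_{j=0}^dQ_j(\Xi),$$
where $Q_j$ is a homogeneous polynomial of degree $j$ on $S^hF^*$. Substituting $\Xi=\Omega\Theta$ and using (1), we get
$$\sum_{j=0}^dQ_j(\Theta)\ot\Omega^j=0\qquad\text{in }R_\theta\ot R_\eta.$$
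By Lemma \ref{omegalem}, every $Q_j(\Theta)$ is zero. Therefore $Q(y)=\sum_jQ_j(\Theta)=0$.

(3) The form $D_{rN+1}\circ\pi$ lies in $I(Y_A)$ by Proposition \ref{equation}. By Lemma \ref{celllem}(1), its value at $y$ is $D_{rN+1}(\Theta)$. This is nonzero by Lemma \ref{minorlem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{alglem}, $Y=Y_A$ with $A$ Gorenstein of dimension $r$. Since $r\geq4p+2$ and $p\geq1$, case (a) of Proposition \ref{keyprop} applies.

The ring $R_\theta$ is local with residue field $K$, and $y$ reduces to $v$ modulo its maximal ideal. So a form that is nonzero at $v$ takes an invertible value at $y$. Evaluation at $y$ therefore defines a ring homomorphism
$$\mathcal O_{\BP V,[v]}\to R_\theta,\qquad Q/Q'\mapsto Q(y)/Q'(y).$$
By Proposition \ref{keyprop}(2), it kills the ideal generated by the equations of $Y$ of degree at most $pN$. By Proposition \ref{keyprop}(3), it does not kill the whole ideal of $Y$. So $Y$ is not cut out in degree $pN$ at $[v]$. The group $SO(W)$ preserves $Y$ and is transitive on $X$, which proves (1).

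The form of degree $rN+1$ in Proposition \ref{keyprop}(3) is not in the ideal generated by the elements of $I(Y)$ of degree at most $pN$. It is, however, a combination of minimal generators of degree at most $rN+1$. One of these must have degree greater than $pN$, which proves (2).
\end{proof}

Corollary \ref{maincor} follows by letting $N$ tend to infinity.

\begin{proof}[Proof of Theorem \ref{flagthm}]
Let $v_\lambda\in V_\lambda$ be a highest weight vector. Let $G'\simeq SO_{2k+N}$ be the subgroup of $G$ corresponding to the simple roots $\alpha_i$ with $i>l-k$. The span $V'$ of $G'v_\lambda$ is the irreducible $G'$-module of highest weight $m\omega_k$, in the numbering for $G'$. We identify it with the module of \S\ref{cellsect}, so that $v_\lambda=v^m$. Let $X'\subset\BP V'$ be its closed orbit.

Grade $\mathfrak g$ and $V_\lambda$ by giving $\alpha_i$ degree one for $i\leq l-k$ and degree zero otherwise. Then $V'$ is the top graded piece of $V_\lambda$. Let $\mathrm{pr}:V_\lambda\to V'$ be the projection along the other pieces. The set $\exp(\mathfrak g_{<0})\hat X'$ contains the cone over the big cell, so it is dense in $\hat X$. For $\xi\in\mathfrak g_{<0}$ and $z\in V'$ we have $\mathrm{pr}(\exp(\xi)z)=z$. Hence $\mathrm{pr}(\hat X)=\hat X'\subset\hat X$, and so
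$$\hat\s_r(X')\subset\hat\s_r(X),\qquad \mathrm{pr}(\hat\s_r(X))\subset\hat\s_r(X').$$

Apply case (b) of Proposition \ref{keyprop} to $X'$, obtaining $y\in R_\theta\ot V'$. By the first inclusion, a form of degree at most $pN$ in $I(\s_r(X))$ restricts to an equation of $\s_r(X')$, so it vanishes at $y$. By the second inclusion, $D_{rN+1}\circ\pi\circ\mathrm{pr}$ lies in $I(\s_r(X))$, and it does not vanish at $y$. We conclude as in the proof of Theorem \ref{mainthm}.
\end{proof}

\section{Further remarks on the ideals}\label{furthersect}

\subsection{Linear sections}
For ordinary Grassmannians and $W\subset W'$, the ideal of $\s_r(G(k,W'))$ restricts onto the ideal of $\s_r(G(k,W))$. The reason is that a projection $W'\to W$ carries decomposable vectors to decomposable vectors. Compatibilities of this kind are basic to the boundedness theorems recalled in \S\ref{earlier}. For orthogonal Grassmannians the analogous statement is false.

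\begin{proposition}
Let $r,N,k,p$ be as in Theorem \ref{mainthm}, and let $N'$ satisfy $pN'>rN$. Let $W\subset W'$ be nondegenerate quadratic spaces of dimensions $2k+N$ and $2k+N'$. Then the scheme $\s_r(OG(k,W'))\cap\BP(\La kW)$ strictly contains $\s_r(OG(k,W))$.
\end{proposition}

\begin{proof}
The containment is clear. Write $W'=F\oplus E'\oplus F^*$ with $E\subset E'$, and apply Proposition \ref{keyprop}(1) to $W'$ with $m=1$. It gives an $R$-point $v+\Omega\,\kappa(\Theta)$ of $\hat\s_r(OG(k,W'))$, and $\Omega^{rN+1}\neq0$ by Lemma \ref{omegalem}. By \eqref{kappa}, this point lies in $R\ot\La k(F\oplus F^*)\subset R\ot\La kW$. It reduces to $v$ modulo the maximal ideal of $R$, so it is a point of the projective intersection. The equation $D_{rN+1}\circ\pi$ of $\s_r(OG(k,W))$ takes there the nonzero value $D_{rN+1}(\Theta)\ot\Omega^{rN+1}$.
\end{proof}

\subsection{Remaining cases}
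The finite scheme that separates the equations is supported at a point of $X$. Our argument therefore gives no lower bound for set-theoretic equations. It also does not apply to constructions of length at most five, such as $\t(X)$ and $\s_2(X)$.

The argument needs both $k$ and $N$ to be large, and it depends on the trace in Lemma \ref{celllem}(3). So it gives no unbounded family of compact Hermitian symmetric spaces, and none in types $A$ and $C$.

\begin{question}
What is the least $r$ for which the generators of $I(\s_r(G/P))$ have unbounded degree? Is there any such $r$ when $G$ is restricted to the groups $SL_n$, or to the groups $Sp_{2n}$?
\end{question}

\end{document}
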